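\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[left=3cm, right=3cm, top=2.8cm, bottom=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sF}{{\mathcal F}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\holim}{holim}

\begin{document}
\title[Thomason's completion via Stiefel varieties]
{Thomason's completion for equivariant $K$-theory via Stiefel varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Equivariant $K$-theory, Derived completion, Bar construction}
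\subjclass[2020]{Primary 19E08, Secondary 14L30, 19L47}
\maketitle

\begin{quote}\emph{Abstract.}
Krishna and Nath solved Thomason's completion problem by identifying the derived
completion of equivariant $K'$-theory with the $K'$-theory of the bar construction.
We give a short proof of their theorem in its full generality. For $G \subset GL_n$,
killing $n$ explicit elements of the augmentation ideal in $K'_G(X)$ has the effect of
replacing $X$ by $X \times GL_n$. The action on this space is free, and the theorem
becomes descent along one torsor. The proof needs neither the Borel construction nor
motivic homotopy theory, and it makes no reduction to tori.
\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
The Atiyah--Segal theorem \cite{AS} computes the topological $K$-theory of a homotopy
orbit space by completing equivariant $K$-theory at the augmentation ideal of the
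representation ring. Thomason, who founded equivariant algebraic $K$-theory
\cite{Th-Actions}, asked for an algebraic version in which the homotopy orbit space is
replaced by a simplicial scheme \cite{Th-Duke}. He obtained one for Bott-inverted
$K$-theory with finite coefficients, under restrictions on the base field. The general
problem was solved by Krishna and Nath \cite{KN}. The purpose of this paper is to give
a direct proof of their theorem.

\subsection{The completion theorem for the bar construction}\label{sec:Statement}
Let $G$ be a linear algebraic group over a field $k$, and let $I_G \subset R(G)$ be the
ideal of virtual representations of rank zero. Suppose that $G$ acts on a separated
algebraic space $X$ of finite type over $k$. The $K$-theory spectrum $K'_G(X)$ of
equivariant coherent sheaves is a module over $K(BG)$, and $K'_G(X)^\wedge_{I_G}$
denotes its derived completion in the sense of Lurie. The bar construction
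$X^\bullet_G$ is the \v{C}ech nerve of $X \to [X/G]$. Its space of $p$-simplices is
$G^p \times X$, and pull-back defines a map
\[
\wt{\pi}^* \colon K'_G(X) \to K'(X^\bullet_G) := \holim_p K'(G^p \times X).
\]
As in \cite[\S~12]{KN}, coefficients and Bott inversion on the right are taken inside
the homotopy limit.

\begin{thm}[{\cite[Thm.~1.1]{KN}}]\label{thm:Main}
For $k$, $G$ and $X$ as above, $\wt{\pi}^*$ induces the following weak equivalences.
\begin{enumerate}
\item
$K'_G(X)^\wedge_{I_G} \xrightarrow{\simeq} K'(X^\bullet_G)$, provided that $G$ is
special.
\item
$K'_G(X,\Q)^\wedge_{I_G} \xrightarrow{\simeq} K'(X^\bullet_G,\Q)$, for every $G$.
\item
$\left(K'_G(X,\Z/m)[\beta^{-1}]\right)^\wedge_{I_G} \xrightarrow{\simeq}
K'(X^\bullet_G,\Z/m)[\beta^{-1}]$, for every $G$, provided that $k$ contains all roots
of unity and the integer $m$ is invertible in $k$.
\end{enumerate}
\end{thm}

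\subsection{A Koszul formula}\label{sec:Koszul-intro}
We deduce the three cases together from one formula. For a $K(BG)$-module $M$ and
$x_1, \ldots, x_n \in R(G)$, write $M/(x_1, \ldots, x_n)$ for the iterated homotopy
cofiber of multiplication by the $x_i$.

\begin{thm}\label{thm:Koszul}
Fix a closed embedding $G \subset GL_n$, and let $G$ act on $GL_n$ by left translation.
There are elements $c_1, \ldots, c_n \in I_G$ with the following properties.
\begin{enumerate}
\item
For every $G$-space $Y$, there is a weak equivalence of $K(BG)$-modules
\[
K'_G(Y)/(c_1, \ldots, c_n) \simeq K'_G(Y \times GL_n),
\]
natural with respect to flat equivariant maps.
\item
The ideal $(c_1, \ldots, c_n)$ contains a power of $I_G$.
\end{enumerate}
\end{thm}

A map of complete modules is a weak equivalence as soon as it is one modulo
$(c_1, \ldots, c_n)$. The formula therefore allows us to replace $X$ by $X \times GL_n$
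and to discard the completion. To prove the formula, we build a point of $GL_n$ one
column at a time. Each new column ranges over the complement of a subbundle in a vector
bundle, so each step contributes one localization sequence and one element $c_i$.

\begin{remk}\label{remk:Earlier}
We describe the relation to earlier work.
\begin{enumerate}
\item
The proof of Theorem~\ref{thm:Main} in \cite{KN} has three stages. A completion theorem
for the Borel construction is proved by reduction to split tori (\S\S~6--7). For special
groups, the Borel and bar constructions are then compared in the $\A^1$-homotopy
category (\S\S~9--11). A Morita equivalence for bar constructions handles the other
groups (\S~12). Our proof omits all three. It retains the descent statement
\cite[Lem.~12.3]{KN}, which we reprove as part of Lemma~\ref{lem:Torsor}.
\item
Completion theorems for the Borel construction were also proved by Krishna
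\cite{Krishna}, Carlsson--Joshua \cite{CJ} and Tabuada--Van den Bergh \cite{TV}.
Khan--Ravi \cite{KR} compare that construction with a limit over schemes mapping to the
quotient stack. Building on these ideas, Elmanto--Kubrak--Sosnilo \cite{EKS} treat
perfect complexes on singular stacks with nice stabilizers in characteristic zero. We
use none of these results.
\item
Theorem~\ref{thm:Koszul} adapts a familiar topological argument, the induction along
$U(n) \supset U(n-1) \supset \cdots$ by Gysin sequences. Our closest model is the work
of Schwede \cite{Schwede}, who uses this induction to compute equivariant bordism modulo
Chern classes. Following Greenlees--May \cite{GM} and La Vecchia \cite{LV}, he also
proves a completion theorem at the Chern classes of a faithful representation.
\item
For $G = GL_n$, Theorem~\ref{thm:Koszul}(1) is a spectrum-level form of Merkurjev's
spectral sequence from equivariant to ordinary $K'$-theory \cite{Merkurjev}; see
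\cite[\S~8]{MNN} for the topological analogue. The case $n = 1$ is the computation
behind the treatment of tori in \cite[\S~7]{KN}. Part (2) recovers the comparison of
adic topologies of Edidin--Graham \cite[Cor.~6.1]{EG}. The contribution here is to apply
the formula termwise to the bar construction.
\end{enumerate}
\end{remk}

\subsection{Layout of the paper}\label{sec:Layout}
The results that we quote are stated in \S~\ref{sec:Review}. For
Theorem~\ref{thm:Main}(1), they are the foundational theorems of $K'$-theory and the
formula for derived completion. For (2) and (3) we also quote Galois descent for
ordinary $K$-theory with the given coefficients, a special case of the \'etale descent
quoted in \cite{KN}. We prove Theorem~\ref{thm:Koszul} in \S~\ref{sec:Koszul} and
Theorem~\ref{thm:Main} in \S~\ref{sec:Thomason}.

\subsection{Notations}\label{sec:Notation}
A $k$-space is a separated algebraic space of finite type over $k$, and a $G$-space is a
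$k$-space with a $G$-action. Products are taken over $k$ and carry the diagonal action.
As in \cite{KN}, a linear algebraic group is smooth by definition. It is special if its
torsors over $k$-schemes are Zariski locally trivial. We write $R = K(BG)$ for the
connective $E_\infty$ ring spectrum given by the $K$-theory of finite-dimensional
representations of $G$, so that $\pi_0(R) = R(G)$. Diagrams and natural maps of
$R$-modules are understood in the stable $\infty$-category of $R$-modules.

\section{Equivariant $K'$-theory and derived completion}\label{sec:Review}
This section collects the standard material on which the proofs rest.

\subsection{Review of equivariant $K'$-theory}\label{sec:K-review}
For a $G$-space $Y$, let $K'_G(Y)$ be the $K$-theory of the abelian category
$\Coh^G(Y)$ of equivariant coherent sheaves. The definition by complexes with bounded
coherent cohomology gives the same spectrum, by the theorem of the heart
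\cite{Barwick-Heart}. We use four facts.
\begin{enumerate}
\item[(K1)]
\emph{Localization} \cite[Thm.~2.7]{Th-Actions}. For an invariant closed subspace
$Y' \subset Y$, push-forward and restriction form a fiber sequence
$K'_G(Y') \to K'_G(Y) \to K'_G(Y \setminus Y')$.
\item[(K2)]
\emph{Homotopy invariance} \cite[Thm.~4.1]{Th-Actions}. For a representation $V$, the
pull-back $K'_G(Y) \to K'_G(Y \times V)$ is a weak equivalence.
\item[(K3)]
\emph{Additivity} \cite[\S~3]{Quillen}. Given an exact sequence
$0 \to \Phi_d \to \cdots \to \Phi_0 \to \Phi \to 0$ of exact functors between abelian
categories, $K(\Phi)$ is homotopic to $\sum_j (-1)^j K(\Phi_j)$.
\item[(K4)]
For a $G$-torsor $Y \to Z$, flat descent of coherent sheaves gives
$K'(Z) \simeq K'_G(Y)$. For a regular separated Noetherian scheme $Z$, one has
$K(Z) \simeq K'(Z)$ \cite[\S~7.1]{Quillen}.
\end{enumerate}

We shall apply these facts to diagrams, so we record why they are natural. The exact
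functors below are composed of flat pull-backs, push-forwards along closed immersions
and tensor products with equivariant vector bundles. The canonical base change and
projection isomorphisms make them commute coherently with flat pull-back and with
tensoring by representations. Since $K$-theory is lax symmetric monoidal
\cite{Barwick-Mult}, they induce maps of $R$-modules which are natural for flat maps.
The null-homotopy in (K1) is natural because the composite functor is zero.

The homotopy in (K3) is also natural and $R$-linear when the exact sequence has the same
compatibilities. Indeed, by taking kernels we may assume that the sequence is short. It
is then a single functor into the category $S_2(\mathcal B)$ of short exact sequences of
the target $\mathcal B$. The homotopy results from inverting the map
$K(S_2(\mathcal B)) \to K(\mathcal B) \times K(\mathcal B)$ given by subobject and
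quotient, which is a natural weak equivalence of $R$-modules.

In particular, let $W$ be a $G$-space and $K^G_0(W)$ the Grothendieck ring of
equivariant vector bundles on $W$. Each class in $K^G_0(W)$ determines, up to natural
homotopy, an $R$-linear endomorphism of the functor $Y \mapsto K'_G(Y \times W)$. The
image of $x \in R(G)$ acts as multiplication by $x$.

\subsection{Coefficients and Galois descent}\label{sec:Coeff}
Trivial representations make $R$ an algebra over $K(k)$. For a $K(k)$-module $\Lambda$,
we put
\[
K'_G(Y,\Lambda) = K'_G(Y) \otimes_{K(k)} \Lambda,
\]
and likewise for $K'$ and $K$. This is an $R$-module, and the statements of
\S~\ref{sec:K-review} remain true with coefficients in $\Lambda$. The three theories in
Theorem~\ref{thm:Main} correspond to
\[
\Lambda_1 = K(k), \qquad \Lambda_2 = K(k)_\Q, \qquad \Lambda_3 = (K(k)/m)[\beta^{-1}].
\]
We consider $\Lambda_3$ only under the hypotheses of Theorem~\ref{thm:Main}(3). In that
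case a compatible system of primitive roots of unity gives the Bott class
$\beta \in \pi_2(K(k)^\wedge_m)$, which acts $K(k)$-linearly on $K(k)/m$.

\begin{thm}[Thomason, Clausen--Mathew--Naumann--Noel]\label{thm:Galois}
Let $\Gamma$ be a finite group and $T' \to T$ a $\Gamma$-torsor of affine $k$-schemes.
For $\Lambda \in \{\Lambda_2, \Lambda_3\}$, the map
$K(T,\Lambda) \to K(T',\Lambda)^{h\Gamma}$ is a weak equivalence.
\end{thm}

This goes back to \cite[Thms.~2.15, 2.45]{Th-Etale}. In \cite[\S~1.4, \S~5]{CMNN},
descent along finite \'etale covers is proved for the telescopic localizations
$L_{T(h)}K$, $h \ge 0$, with no finiteness hypotheses. The case $h = 0$ is $\Lambda_2$.
The case $h = 1$ gives $\Lambda_3$, since
$K(-,\Z/\ell^\nu)[\beta^{-1}] \simeq (L_{T(1)}K(-))/\ell^\nu$ at each prime $\ell$
dividing $m$ \cite[\S~A.14]{Th-Etale}.

\subsection{Derived completion}\label{sec:Completion}
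Let $M$ be an $R$-module. Its completion at $x \in R(G)$ is $\holim_s M/(x^s)$, and the
fiber of the map from $M$ to this completion is
\[
T_x(M) = \holim \left(\cdots \xrightarrow{x} M \xrightarrow{x} M\right).
\]
Suppose that $I \subset R(G)$ is an ideal with the same radical as
$(x_1, \ldots, x_n)$. Then $M^\wedge_I$ is obtained by completing successively at
$x_1, \ldots, x_n$ \cite[Rem.~7.3.1.2, Props.~7.3.2.1, 7.3.3.2]{SAG}. One calls $M$
complete if $M \to M^\wedge_I$ is a weak equivalence. Since cofibers are shifts of
fibers, the functors $M \mapsto M/(x_1, \ldots, x_n)$ and $M \mapsto M^\wedge_I$ commute
with homotopy limits.

\begin{lem}\label{lem:Nakayama}
In this situation, the following hold.
\begin{enumerate}
\item If every $x_i$ annihilates $\pi_*(M)$, then $M$ is complete.
\item $M^\wedge_I \simeq 0$ if and only if $M/(x_1, \ldots, x_n) \simeq 0$.
\end{enumerate}
\end{lem}
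\begin{proof}
In (1), each $T_{x_i}(M)$ vanishes by the Milnor sequence. For (2), note that
$M^\wedge_I$ is an iterated homotopy limit of the modules
$M/(x_1^{s_1}, \ldots, x_n^{s_n})$. Each of these is built from copies of
$M/(x_1, \ldots, x_n)$ by finitely many extensions, which proves the `if' part.
Conversely, $x$ acts invertibly on $T_x(N)$ for any $N$, so $M \to M^\wedge_I$ is a weak
equivalence modulo $(x_1, \ldots, x_n)$.
\end{proof}

\section{The Koszul formula}\label{sec:Koszul}
Here we prove Theorem~\ref{thm:Koszul}. We fix $G \subset GL_n$ and let $V = k^n$ be the
resulting representation of $G$.

\subsection{$K'$-theory of Stiefel varieties}\label{sec:Stiefel}
For $0 \le r \le n$, let $W_r \subset V^r$ be the invariant open subscheme of linearly
independent $r$-tuples. Thus $W_0 = \Spec(k)$, and $W_n = GL_n$ with the left
translation action.

For a representation or an equivariant vector bundle $\mathcal E$, write
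$\lambda_t(\mathcal E) = \sum_j [\wedge^j \mathcal E]\, t^j$. For $0 \le r < n$, define
$a_{r,j}$ and $c_{n-r}$ in $R(G)$ by
\begin{equation}\label{eqn:Chern}
\frac{\lambda_t(V^\vee)}{(1+t)^r} = \sum_{j \ge 0} a_{r,j}\, t^j \in R(G)[[t]],
\qquad
c_{n-r} = \sum_{j=0}^{n-r} (-1)^j a_{r,j}.
\end{equation}
The rank homomorphism takes this series to $(1+t)^{n-r}$. Hence $c_{n-r}$ has rank
$(1-1)^{n-r} = 0$ and lies in $I_G$. These elements are the $K$-theoretic Chern classes
of $V$.

\begin{lem}\label{lem:Step}
For $0 \le r < n$ and every $G$-space $Y$, there is a weak equivalence of $R$-modules
\[
K'_G(Y \times W_r)/(c_{n-r}) \simeq K'_G(Y \times W_{r+1}),
\]
natural in $Y$ with respect to flat equivariant maps.
\end{lem}
\begin{proof}
The $r$ tautological vectors are invariant sections of $V \otimes \sO_{W_r}$. They give
an exact sequence of equivariant vector bundles
\[
0 \to \sO_{W_r}^{\oplus r} \to V \otimes \sO_{W_r} \to \sQ \to 0,
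\]
where $\sQ$ has rank $n-r$. As $\lambda_t$ is multiplicative in exact sequences, we have
$\lambda_t(\sQ^\vee) = \lambda_t(V^\vee)(1+t)^{-r}$ on $W_r$. Comparing with
\eqref{eqn:Chern}, we find that
\begin{equation}\label{eqn:Euler}
c_{n-r} = \sum_{j=0}^{n-r} (-1)^j [\wedge^j \sQ^\vee] \quad \text{in } K^G_0(W_r).
\end{equation}

Let $G$ act trivially on $\A^r$, and consider the equivariant maps
\[
Y \times W_r \times \A^r \xrightarrow{\ \iota\ } Y \times W_r \times V
\xrightarrow{\ \phi\ } Y \times W_r,
\]
where $\iota(y, (v_i), (b_i)) = (y, (v_i), \sum_i b_i v_i)$ and $\phi$ is the
projection. Put $\psi = \phi \circ \iota$. The map $\iota$ is the inclusion of a
subbundle, and the complement of its image is $Y \times W_{r+1}$. By (K1), we have a
natural fiber sequence
\begin{equation}\label{eqn:Gysin}
K'_G(Y \times W_r \times \A^r) \xrightarrow{\iota_*} K'_G(Y \times W_r \times V)
\to K'_G(Y \times W_{r+1}).
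\end{equation}
By (K2), $\psi^*$ and $\phi^*$ identify the first two terms with $K'_G(Y \times W_r)$.
It remains to show that $\iota_*$ becomes multiplication by $c_{n-r}$.

We write $\sQ$ also for its pull-back to $Y \times W_r$. The image of $\iota$ is the
zero locus of the invariant section $v \bmod \langle v_1, \ldots, v_r \rangle$ of
$\phi^*\sQ$. Locally on $W_r$, this section consists of $n-r$ independent linear
coordinates on the fibers of $\phi$. Its Koszul complex
$\phi^*(\wedge^\bullet \sQ^\vee)$ is therefore an equivariant resolution of
$\iota_*\sO$. Both $\iota_*\sO$ and the terms of this resolution are flat over
$Y \times W_r$. Tensoring with $\phi^*\sF$, for $\sF \in \Coh^G(Y \times W_r)$, thus
gives an exact sequence
\[
0 \to \phi^*(\wedge^{n-r}\sQ^\vee \otimes \sF) \to \cdots \to
\phi^*(\sQ^\vee \otimes \sF) \to \phi^*\sF \to \iota_*\psi^*\sF \to 0.
\]
Every term is an exact functor of $\sF$. The differentials come from $W_r \times V$, so
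the sequence commutes with flat pull-back in $Y$ and with tensoring by representations.
By (K3) and \eqref{eqn:Euler}, there is a natural $R$-linear homotopy
$\iota_* \circ \psi^* \simeq \phi^* \circ c_{n-r}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Koszul}(1)]
Apply Lemma~\ref{lem:Step} for $r = 0, 1, \ldots, n-1$ in turn.
\end{proof}

\subsection{The augmentation ideal}\label{sec:Ideal}
The second part of the theorem comes from evaluating the first at a point.

\begin{proof}[Proof of Theorem~\ref{thm:Koszul}(2)]
The quotient $B = G \backslash GL_n$ is a quasi-projective $k$-scheme
\cite[Thm.~6.8]{Borel}. Part (1) for $Y = \Spec(k)$, together with (K4), gives
$R/(c_1, \ldots, c_n) \simeq K'(B)$. Since $R$ is connective, we obtain an isomorphism
of $R(G)$-modules
\[
R(G)/(c_1, \ldots, c_n) \cong K'_0(B).
\]
A representation acts on the right by tensoring with the associated vector bundle on
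$B$.

Filter $K'_0(B)$ by dimension of support. The $d$-th step is generated by the classes
$[\sO_T]$ of integral closed subschemes $T$ of dimension at most $d$. An element
$x \in I_G$ is a difference of two representations of equal dimension, and the two
associated bundles are isomorphic on a dense open subset of $T$. By localization,
$x \cdot [\sO_T]$ comes from a proper closed subset of $T$. Thus $I_G$ lowers the
filtration by one, and $I_G^{\dim B + 1}$ annihilates $K'_0(B)$. This says that
$I_G^{\dim B+1} \subset (c_1, \ldots, c_n)$.
\end{proof}

In particular, \S~\ref{sec:Completion} applies to the ideal $I = I_G$ and the elements
$x_i = c_i$.

\section{Thomason's problem}\label{sec:Thomason}
We now prove Theorem~\ref{thm:Main} by studying the fiber of $\wt{\pi}^*$. We keep the
embedding $G \subset GL_n$ and fix a $K(k)$-module $\Lambda$.

\subsection{Reduction to a free action}\label{sec:Reduction}
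Let $X$ be a $G$-space, and let $G$ act on itself by left translation. The \v{C}ech
nerve of the projection $G \times X \to X$ is the simplicial $G$-space
$G^{\bullet+1} \times X$. The $G$-torsor $(g,x) \mapsto g^{-1}x$ identifies the map
$[(G \times X)/G] \to [X/G]$ with the atlas $X \to [X/G]$. Hence
$(G^{\bullet+1} \times X)/G = X^\bullet_G$. By (K4), $\wt{\pi}^*$ is therefore the
pull-back map
\begin{equation}\label{eqn:Pullback}
K'_G(X,\Lambda) \to \holim_p K'_G(G^{p+1} \times X, \Lambda).
\end{equation}
This description provides the $R$-module structure on $K'(X^\bullet_G,\Lambda)$.

A cosimplicial homotopy limit can be computed from the coface maps alone
\cite[Lem.~6.5.3.7]{HTT}. In \eqref{eqn:Pullback} these are pull-backs along
projections, so only functoriality for flat maps is involved. We set
\[
F(X) = \fib\Big(K'_G(X,\Lambda) \to \holim_p K'_G(G^{p+1} \times X, \Lambda)\Big).
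\]

\begin{prop}\label{prop:Reduction}
The $R$-module $K'(X^\bullet_G,\Lambda)$ is $I_G$-complete. The induced map
\[
\wt{\pi}^* \colon K'_G(X,\Lambda)^\wedge_{I_G} \to K'(X^\bullet_G,\Lambda)
\]
is a weak equivalence if and only if $F(X \times GL_n) \simeq 0$.
\end{prop}
\begin{proof}
The equivariant vector bundle on $G$ defined by a representation is trivial, by means of
$(g,v) \mapsto (g, g^{-1}v)$. So $I_G$ maps to zero in $K^G_0(G)$, and it annihilates
the homotopy groups of $K'_G(G^{p+1} \times X,\Lambda)$ for all $p \ge 0$. These modules
are complete by Lemma~\ref{lem:Nakayama}(1), and hence so is their homotopy limit.

It follows that the fiber of the induced map is $F(X)^\wedge_{I_G}$. By
Lemma~\ref{lem:Nakayama}(2), it vanishes if and only if $F(X)/(c_1, \ldots, c_n)$ does.
Now apply Theorem~\ref{thm:Koszul}(1), tensored with $\Lambda$, to the diagram formed by
the spaces $Y = G^{p+1} \times X$, $p \ge -1$, and the projections between them. Since
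reduction modulo $(c_1, \ldots, c_n)$ commutes with homotopy limits, we get
\[
F(X)/(c_1, \ldots, c_n) \simeq F(X \times GL_n). \qedhere
\]
\end{proof}

\subsection{Descent along a torsor}\label{sec:Torsor}
The hypotheses which distinguish the three cases of Theorem~\ref{thm:Main} enter only in
the next lemma.

\begin{lem}\label{lem:Torsor}
Let $P \to Z$ be a $G$-torsor of $k$-spaces. Suppose that $G$ is special or that
$\Lambda \in \{\Lambda_2, \Lambda_3\}$. Then $F(P) \simeq 0$.
\end{lem}
\begin{proof}
For a $k$-space $T$ over $Z$, write $P_T = P \times_Z T$. If $T \subset Z$ is a closed
subspace, then (K1), applied termwise in \eqref{eqn:Pullback}, gives a fiber sequence
\[
F(P_T) \to F(P) \to F(P_{Z \setminus T}).
\]
Taking $T = Z_{\rm red}$, we may assume that $Z$ is reduced, and also that it is
nonempty. By Noetherian induction, it is then enough to find one nonempty open
$U \subset Z$ with $F(P_U) \simeq 0$.

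The space $Z$ has a dense open subspace which is a scheme \cite[Tag~06NH]{SP}. Being
reduced and of finite type over a field, it contains a nonempty open $U$ which is an
integral regular affine scheme. The generic fiber of $P_U \to U$ is smooth and nonempty,
so it has a point over a finite Galois extension of $k(U)$, with group $\Gamma$ say. If
$G$ is special, we take the trivial extension. After shrinking $U$, these data spread
out to a $\Gamma$-torsor $U' \to U$ and a section of $P_{U'} \to U'$.

For $T \in \{U, U'\}$ and $p \ge -1$, put $C_p(T) = (G^{p+1} \times P_T)/G$. This is the
augmented \v{C}ech nerve of $P_T \to T$. Its terms are smooth and affine over $U$, so
they are regular affine schemes. By (K4),
\[
F(P_T) \simeq \fib\Big(K(T,\Lambda) \to \holim_p K(C_p(T),\Lambda)\Big).
\]
Here $K(-,\Lambda)$ is contravariant for all maps of schemes. The section of
$P_{U'} \to U'$ gives $C_\bullet(U')$ an extra degeneracy, so every contravariant
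functor takes $C_\bullet(U')$ to a limit diagram \cite[Lem.~6.1.3.16]{HTT}. Hence
$F(P_{U'}) \simeq 0$.

If $G$ is special, then $U' = U$ and we are done. Otherwise, apply
Theorem~\ref{thm:Galois} to the $\Gamma$-torsors $C_p(U') \to C_p(U)$ for all
$p \ge -1$. Homotopy fixed points commute with homotopy limits, and so
$F(P_U) \simeq F(P_{U'})^{h\Gamma} \simeq 0$.
\end{proof}

\subsection{The main result}\label{sec:End}
It remains to combine the two preceding statements.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Take $\Lambda = \Lambda_1$, $\Lambda_2$ or $\Lambda_3$ according to the case. The group
$G$ acts freely on $P = X \times GL_n$. \'Etale locally on $B = G \backslash GL_n$, the
quotient $P/G \to B$ is a product with $X$. Thus $P/G$ is a $k$-space and $P \to P/G$ is
a $G$-torsor. Lemma~\ref{lem:Torsor} gives $F(X \times GL_n) \simeq 0$, and the theorem
follows from Proposition~\ref{prop:Reduction}.
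\end{proof}

\end{document}
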